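\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{A Local Edge Condition, Unique List Colorability, and List Coloring Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-chromatic graph $M$ is strong $k$-chromatic-choosable if it is colorable from every non-constant assignment of lists of size $k-1$. Kaul and Mudrock proved that if such a graph satisfies the edge condition $|E(M)|\le (k-2)|V(M)|$, then $\chi_\ell(M\square H)\le k+\rho-1$ for every $(M,\rho)$-Cartesian accommodating graph $H$. This includes every $H$ with a Hamilton path along which each vertex has at most $\rho$ earlier neighbors. We show that it suffices for a single nonempty set $Y\subseteq V(M)$ to meet at most $(k-2)|Y|$ edges. This local condition allows $M$ to have average degree exponential in $k$. A quantitative version gives $\chi_\ell(M\square H)\le k+\col(H)-2$ under only a maximum degree restriction on $H$.

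We also show that the local condition cannot be relaxed by even one edge. We construct a strong $4$-chromatic-choosable graph that has a unique coloring from a $3$-assignment, which answers a question of Kaul and Mudrock. For this graph the bound for Cartesian accommodating factors fails for every $\rho$, already when $H$ is a subdivided star.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. List coloring is due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors. It is a \emph{$k$-assignment} if all these sets have size $k$, and it is \emph{constant} if they are all equal. A \emph{proper $L$-coloring} is a proper coloring $f$ with $f(v)\in L(v)$ for all $v$, and $L$ is \emph{bad} if there is none. A graph is \emph{$k$-choosable} if it has no bad $k$-assignment, and $\chi_\ell(G)$ is the least such $k$. We write $G\vee G'$ for the join of $G$ and $G'$.

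\subsection{Strong Chromatic-Choosability}

Extending the strongly critical graphs of Stiebitz, Tuza, and Voigt~\cite{ST09}, Kaul and Mudrock~\cite{KM} call $M$ \emph{strong $k$-chromatic-choosable} if $\chi(M)=k$ and only constant $(k-1)$-assignments are bad for $M$. They show that such a graph has $\chi_\ell(M)=k$ and that its proper induced subgraphs are $(k-1)$-choosable. Examples include $C_{2l+1}\vee K_{k-3}$~\cite{ST09} and the join of any vertex-critical graph with a large clique~\cite{BK24}. We say that $M$ satisfies the \emph{edge condition} if $|E(M)|\le(k-2)|V(M)|$.

\subsection{Counting List Colorings}

Let $P(G,L)$ be the number of proper $L$-colorings of $G$. Its minimum over all $k$-assignments is the \emph{list color function} $P_\ell(G,k)$. For a strong $k$-chromatic-choosable graph $M$ with $k\ge2$, let $Q(M)\ge1$ be the minimum of $P(M,L)$ over all non-constant $(k-1)$-assignments. By discarding colors, we see that $P(M,L)\ge Q(M)$ whenever all lists have size at least $k-1$ and $L$ is not a constant $(k-1)$-assignment.

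Using a theorem of Akbari, Mirrokni, and Sadjad~\cite{AM06}, Kaul and Mudrock proved that the edge condition implies $Q(M)\ge2$. They asked whether $Q(M)=1$ is possible for $k\ge4$.

\subsection{Cartesian Products}

The \emph{Cartesian product} $G\square H$ consists of one copy of $G$ for each vertex of $H$, with corresponding vertices of two copies joined whenever the two vertices of $H$ are adjacent. The \emph{coloring number} $\col(H)$ is the least $d$ such that $V(H)$ has an ordering in which each vertex has fewer than $d$ earlier neighbors. Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf proved the following general bound.

\begin{thm}[\cite{BJ06}]\label{thm:BJ}
$\chi_\ell(G\square H)\le\chi_\ell(G)+\col(H)-1$.
\end{thm}

Kaul and Mudrock saved one color in the following setting. Let $M$ be strong $k$-chromatic-choosable and let $\rho\ge1$. Partition $V(H)$ into independent sets $I_1,\ldots,I_s$, and let $\eta(w)$ count the neighbors of $w$ in earlier sets. Suppose that $\eta(w)\le\rho$ for all $w$, and call $w$ \emph{saturated} if $\eta(w)=\rho$. The graph $H$ is \emph{$(M,\rho)$-Cartesian accommodating} if the partition can be chosen so that, for each $w\in I_\lambda$:
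\begin{itemize}
\item if $w$ is saturated, then it has a neighbor in $I_{\lambda-1}$ and at most one saturated neighbor in $I_{\lambda+1}$;
\item otherwise, it has fewer than $P_\ell(M,k+\rho-1-\eta(w))$ saturated neighbors in $I_{\lambda+1}$.
\end{itemize}

\begin{thm}[\cite{KM}]\label{thm:KM}
Let $M$ be strong $k$-chromatic-choosable and satisfy the edge condition. Then $\chi_\ell(M\square H)\le k+\rho-1$ for every $(M,\rho)$-Cartesian accommodating graph $H$. In particular, this holds if $H$ has a Hamilton path along which each vertex has at most $\rho$ earlier neighbors.
\end{thm}

Related work treats Alon--Tarsi numbers of products~\cite{KM19a,GP20}, complete bipartite second factors~\cite{KM19b,KMM25}, and DP-coloring~\cite{KMS25}. As far as we know, the edge condition in Theorem~\ref{thm:KM} has not been weakened, and it was not known whether it could simply be deleted for $k\ge3$.

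\subsection{Outline of the Paper and Open Questions}

For $Y\subseteq V(M)$, let $e^*(Y)$ be the number of edges with at least one end in $Y$, and let $c(Y)$ be the number of components of $M[Y]$. We say that $M$ satisfies the \emph{local edge condition} if $e^*(Y)\le(k-2)|Y|$ for \emph{some} nonempty $Y$. The edge condition is the case $Y=V(M)$. Any cycle of vertices of degree $k-1$ also provides such a set. Define
$$\sigma(M)=\max_{Y\subseteq V(M)}\big((k-2)|Y|-e^*(Y)+c(Y)\big).$$
Considering components shows that the local edge condition is equivalent to $\sigma(M)\ge1$.

In Section~\ref{sec:local} we prove that $Q(M)\ge(k-1)^{\sigma(M)/(k-2)}$. For every $k\ge4$, we also construct infinitely many graphs that satisfy the local edge condition but not the edge condition. Such graphs can have average degree $\Omega(2^k/k)$, whereas the edge condition allows at most $2k-4$. In Section~\ref{sec:product} we strengthen Theorem~\ref{thm:KM} in both factors.

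\begin{thm*}
Let $M$ be strong $k$-chromatic-choosable, where $k\ge3$.\\
(i) If $M$ satisfies the local edge condition, then the conclusion of Theorem~\ref{thm:KM} holds.\\
(ii) If $1\le\Delta(H)\le(k-1)^{\sigma(M)/(k-2)}$, then $\chi_\ell(M\square H)\le k+\col(H)-2$.
\end{thm*}

One would like to remove the condition in (i) altogether. In Section~\ref{sec:sharp} we show that this is impossible, and that even a set with $e^*(Y)=(k-2)|Y|+1$ is not enough.

\begin{thm*}
There is a strong $4$-chromatic-choosable graph $M$ with a vertex of degree $3$ such that $Q(M)=1$ and, for every $\rho\ge1$, some $(M,\rho)$-Cartesian accommodating graph $H$ has $\chi_\ell(M\square H)=4+\rho$.
\end{thm*}

Our counterexamples have $k=4$, and their second factors have no Hamilton path. We have not been able to answer the following two questions.

\medskip
\noindent{\bf Question:} Is $\chi_\ell(M\square P_m)=k$ for every $m$ and every strong $k$-chromatic-choosable graph $M$ with $k\ge4$?

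\medskip
\noindent{\bf Question:} For $k\ge5$, is there a strong $k$-chromatic-choosable graph $M$ with $Q(M)=1$?

\section{Many List Colorings and the Local Edge Condition}\label{sec:local}

The \emph{graph polynomial} of $G$ is $\prod_{uv\in E(G)}(X_u-X_v)$, with an arbitrary order on the ends of each edge. We use two classical results.

\begin{thm}[\cite{AT92}]\label{thm:AT}
If $\prod_vX_v^{t_v}$ has nonzero coefficient in the graph polynomial of $G$, then $G$ is $L$-colorable whenever $|L(v)|>t_v$ for all $v$.
\end{thm}

\begin{thm}[\cite{AF93}]\label{thm:AF}
Let $S_1,\ldots,S_n$ be finite nonempty subsets of a field, and let $F$ be a polynomial of degree at most $D$ that does not vanish on all of $\prod S_i$. Then $F$ is nonzero on at least $\min\prod y_i$ points of $\prod S_i$, where the minimum is over integers $1\le y_i\le|S_i|$ with $\sum y_i\ge\sum|S_i|-D$.
\end{thm}

For $q\ge2$ and $1\le y\le q$, concavity of the logarithm gives $y\ge q^{(y-1)/(q-1)}$. So if all $|S_i|\le q$, the number of points in Theorem~\ref{thm:AF} is at least
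\begin{equation}\label{eq:AF}
q^{\left(\sum(|S_i|-1)-D\right)/(q-1)}.
\end{equation}
This way of counting colorings comes from Bosek et al.~\cite{BG20}. We apply it to part of the graph, and use criticality to lower the degree of the polynomial. Dvo\v{r}\'ak~\cite{D23} makes a related use of the graph polynomial when the coefficients in Theorem~\ref{thm:AT} vanish.

\begin{lem}\label{lem:count}
If $M$ is strong $k$-chromatic-choosable and $k\ge3$, then $Q(M)\ge(k-1)^{\sigma(M)/(k-2)}$. In particular, the local edge condition implies $Q(M)\ge2$.
\end{lem}

\begin{proof}
Put $q=k-1$. Let $L$ be a non-constant $q$-assignment whose colors are real numbers, and let $f$ be a proper $L$-coloring. For a nonempty $C\subseteq V(M)$, put $d=(q-1)|C|-e^*(C)$. We claim that at least $q^{(d+1)/(q-1)}$ proper $L$-colorings agree with $f$ outside $C$. The lemma follows, since the components of any $M[Y]$ can be recolored independently and $e^*$ is additive over them.

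For $v\in C$, let $S_v=L(v)-f(N(v)-C)$ and $h(v)=q-|N(v)-C|$, so that $|S_v|\ge h(v)$. Let $F$ be the graph polynomial of $M[C]$, which has degree $m=|E(M[C])|$. Then $\sum_{v\in C}(h(v)-1)-m=d$. The colorings to be counted correspond to the points of $\prod S_v$ where $F$ is nonzero, and $f$ gives one such point. If $|S_v|>h(v)$ for some $v$, the claim follows from~\eqref{eq:AF} with $D=m$.

Suppose that $|S_v|=h(v)$ for all $v\in C$. The graph $M-C$ has an ordinary $q$-coloring, which leaves at least $h(v)$ colors for each $v\in C$ and does not extend to $M$. By Theorem~\ref{thm:AT}, every monomial of $F$ is therefore divisible by $X_v^{h(v)}$ for some $v$. In each monomial, replace one such factor by $X_v^{h(v)}-\prod_{s\in S_v}(X_v-s)$. The resulting polynomial agrees with $F$ on $\prod S_v$ and has degree at most $m-1$. The claim follows from~\eqref{eq:AF} with $D=m-1$.
\end{proof}

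\subsection{Constructions}

We now show that the local edge condition is much less restrictive than the edge condition.

\begin{pro}\label{pro:embed}
Let $k\ge4$, and let $G$ be a $(k-2)$-choosable graph in which every vertex lies in a clique of size $k-2$. Then $G$ is an induced subgraph of a strong $k$-chromatic-choosable graph $M$ that satisfies the local edge condition, has at most $3|V(G)|+4$ vertices, and has
$$|E(M)|-(k-2)|V(M)|=|E(G)|-(k-3)|V(G)|-C_k,$$
where $C_k$ depends only on $k$.
\end{pro}

\begin{proof}
Choose $s\in\{|V(G)|,|V(G)|+1\}$ with $s+5-k$ odd, and cover $V(G)$ by cliques $W_1,\ldots,W_s$ of size $k-2$, allowing repetitions. Add a vertex $z_0$ adjacent to all of $G$, and for $1\le i\le s$ a vertex $z_i$ adjacent to all of $W_i$. Then add the strong $(k-1)$-chromatic-choosable graph $J=C_{s+5-k}\vee K_{k-4}$ on new vertices $y_0,\ldots,y_s$, together with the edges $y_iz_i$. Call the result $M$. The vertex and edge counts are immediate. The vertices on the cycle of $J$ have degree $k-1$ in $M$, so the local edge condition holds.

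In a $(k-1)$-coloring of $M$ all the $z_i$ would have the same color, leaving only $k-2$ colors for $J$. Hence $\chi(M)\ge k$. It remains to show that every bad $(k-1)$-assignment $L$ is constant, since this also implies $\chi(M)\le k$.

Let $A=L(z_0)$. As $G$ is $(k-2)$-choosable, each color of $A$ appears on $z_0$ in some proper $L$-coloring $f$ of $M-V(J)$. No such $f$ extends to $J$. So there is a set $B_f$ of size $k-2$ with $L(y_i)=B_f\cup\{f(z_i)\}$ for all $i$. Taking $i=0$ and varying $f$ gives $L(y_0)=A$ and $B_f=A-\{f(z_0)\}$. Hence $L(y_i)=A$ and $f(z_i)=f(z_0)$ for all $i$ and $f$, and so $L(z_i)=A$.

For $i\ge1$, it follows that $z_i$ cannot be recolored, so $f(W_i)=A-\{f(z_0)\}$. Thus every $f$ uses only colors of $A$. If a vertex of $G$ had a color outside $A$ in its list, we could recolor it with that color, a contradiction. So $L$ is constant.
\end{proof}

A bipartite graph with fewer than $2^{k-2}$ vertices is $(k-2)$-choosable~\cite{ET79}. So we may take $G$ to be $K_{N,N}$, where $N=2^{k-4}$, with a copy of $K_{k-2}$ glued on at each vertex. Then $M$ has average degree $\Omega(2^k/k)$. The next corollary covers every $k\ge4$. It confirms the expectation in~\cite{KM} that the edge condition fails infinitely often for each $k\ge8$.

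\begin{cor}
For each $k\ge4$, the quantity $|E(M)|-(k-2)|V(M)|$ is unbounded above on strong $k$-chromatic-choosable graphs satisfying the local edge condition.
\end{cor}

\begin{proof}
Put $p=k-2$, $t=\binom p2+2$, and $G_0=K_{p-2}\vee K_{2,t}$. Then $|E(G_0)|=(p-1)|V(G_0)|+1$. It suffices to show that $G_0$ is $p$-choosable, since Proposition~\ref{pro:embed} then applies to many disjoint copies of it.

Let $L$ be a $p$-assignment, and let $\{x,y\}$ be the small side of $K_{2,t}$. If $L(x)$ meets $L(y)$, color $x$ and $y$ alike and finish greedily, starting with the clique.

Suppose that $L(x)\cap L(y)=\emptyset$. The clique has at least $p!/2$ colorings, hence at least $\binom p2$ possible color sets $S$. If $i=|S\cap L(x)|$ and $j=|S\cap L(y)|$, then $i+j\le p-2$. So $S$ extends to $x$ and $y$ in $(p-i)(p-j)\ge(i+2)(j+2)$ ways. Give each extension weight $1/((i+1)(j+1))$. The extensions of $S$ have total weight more than $1+\frac1{i+1}+\frac1{j+1}\ge1+\frac4p$, while each resulting set of $p$ colors receives total weight at most $1$. So more than $\binom p2+2(p-1)\ge t$ sets arise. One of them is not the list of any of the remaining $t$ vertices, and the corresponding coloring extends.
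\end{proof}

\section{List Coloring the Cartesian Product}\label{sec:product}

Fix $\rho\ge1$ and an ordering of $V(H)$ in which each vertex $w$ has $\eta(w)\le\rho$ earlier neighbors. As before, $w$ is \emph{saturated} if $\eta(w)=\rho$. We call a saturated vertex a \emph{child} of its last earlier neighbor. The next lemma follows the argument of~\cite{KM}, keeping track of the number of colorings.

\begin{lem}\label{lem:product}
Let $M$ be strong $k$-chromatic-choosable, where $k\ge2$. Suppose that each saturated vertex has fewer than $Q(M)$ children, and each other vertex $w$ has fewer than $P_\ell(M,k+\rho-1-\eta(w))$ children. Then $\chi_\ell(M\square H)\le k+\rho-1$.
\end{lem}

\begin{proof}
Given a $(k+\rho-1)$-assignment, color the copies of $M$ in order, deleting each color used from the lists of uncolored neighbors. All remaining lists have size at least $k-1$. We ensure that no copy is ever left with a constant $(k-1)$-assignment. This could only happen at a saturated vertex, at the moment when its last earlier neighbor is colored.

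When we reach $w$, its copy has more proper colorings than $w$ has children. So it suffices to show that each child rules out at most one of them. Let $\Lambda$ be the current assignment on the copy at a child; its lists have size at least $k$. If $f$ and $f'$ are both ruled out, then there are $(k-1)$-sets $A,A'$ with
$$\Lambda(v)=A\cup\{f(v)\}=A'\cup\{f'(v)\}\quad\text{for all }v\in V(M).$$
A color in $A'-A$ would equal $f(v)$ for every $v$, which is impossible since $f$ is proper. Hence $A=A'$ and $f=f'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be strong $k$-chromatic-choosable, where $k\ge3$.\\
(i) If $M$ satisfies the local edge condition and $H$ is $(M,\rho)$-Cartesian accommodating, then $\chi_\ell(M\square H)\le k+\rho-1$. In particular, this holds if $H$ has a Hamilton path along which each vertex has at most $\rho$ earlier neighbors.\\
(ii) If $1\le\Delta(H)\le(k-1)^{\sigma(M)/(k-2)}$, then $\chi_\ell(M\square H)\le k+\col(H)-2$.
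\end{thm}

\begin{proof}
First note that $P_\ell(M,k)\ge Q(M)+1$. Indeed, if $f$ is a coloring from a $k$-assignment, then at least $Q(M)$ colorings survive the deletion of $f(v)$ from the list of one vertex $v$.

For (i), order $V(H)$ by listing $I_1,\ldots,I_s$ in turn. The children of a vertex of $I_\lambda$ are among its saturated neighbors in $I_{\lambda+1}$. Since $Q(M)\ge2$ by Lemma~\ref{lem:count}, Lemma~\ref{lem:product} applies. For a Hamilton path, take each $I_\lambda$ to be a single vertex.

For (ii), choose an ordering with $\rho=\col(H)-1$. By Lemma~\ref{lem:count}, $\Delta(H)\le Q(M)<P_\ell(M,k)$. A saturated vertex has at most $\Delta(H)-1$ children, and any other vertex has at most $\Delta(H)$. So Lemma~\ref{lem:product} applies again.
\end{proof}

For example, if $M$ has $(k-2)|V(M)|-d$ edges, then $\chi_\ell(M\square T)=k$ for every tree $T$ with $\Delta(T)\le(k-1)^{(d+1)/(k-2)}$. By comparison, the only $(M,1)$-Cartesian accommodating trees are paths and subdivided stars.

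\section{Unique List Colorability and Sharpness}\label{sec:sharp}

\subsection{The Graphs $M_n$}

For $n\ge1$ we construct $M_n$ as follows. Take a path $p_1p_2\cdots p_{21}$ and two further vertices $x$ and $y$. Join both $x$ and $y$ to $p_7,\ldots,p_{14}$ and to $p_{21}$. Join each other $p_i$ to $x$ if $i$ is odd and to $y$ if $i$ is even. Put $r_0=p_1$. For $i=1,\ldots,n$, add five vertices, called the \emph{$i$th unit}, each joined to two earlier vertices:
$$\begin{array}{c|ccccc}
\text{new vertex}&u_i&a_i&b_i&v_i&r_i\\ \hline
\text{joined to}&x,\,r_{i-1}&x,\,u_i&u_i,\,a_i&a_i,\,b_i&x,\,v_i
\end{array}$$
Finally, add the edge $r_np_{21}$.

The construction is modeled on the graphs in~\cite{KM} obtained by adding two vertices to an odd cycle. The vertices $u_i,a_i,b_i,v_i$ induce $K_4-e$, the basic example of a uniquely list colorable graph~\cite{MM99}.

\begin{pro}\label{pro:strong}
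For every $n\ge1$, the graph $M_n$ is strong $4$-chromatic-choosable.
\end{pro}

The proof is in the Appendix. We next describe $2^n$ different $3$-assignments that force the same coloring. For each $i$, fix distinct colors $\mu_i,\nu_i\notin\{1,\ldots,8\}$. Assign lists as follows.
$$\begin{array}{ll@{\qquad}ll@{\qquad}ll}
x:&\{1,2,3\}&p_7,p_8:&\{1,2,5\}&p_6:&\{2,4,8\}\\
y:&\{4,5,6\}&p_9,p_{10}:&\{2,4,6\}&p_{15}:&\{1,3,8\}\\
a_i:&\{1,7,\mu_i\}&p_{11},p_{12}:&\{1,3,6\}&p_{21}:&\{1,4,7\}\\
b_i:&\{7,\mu_i,\nu_i\}&p_{13},p_{14}:&\{3,4,5\}&r_i:&\{1,7,8\}
\end{array}$$
Each remaining $p_i$ gets $\{1,7,8\}$ if $i$ is odd and $\{4,7,8\}$ if $i$ is even. Finally, $u_i$ gets $\{1,7\}$ together with one of $\mu_i,\nu_i$, and $v_i$ gets $\{7,8\}$ together with the other. We call these $2^n$ assignments \emph{rigid}.

\begin{lem}\label{lem:rigid}
For fixed colors $\mu_i,\nu_i$, each rigid assignment has exactly one proper coloring, and this coloring is the same for all $2^n$ of them. In particular, $Q(M_n)=1$.
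\end{lem}

\begin{proof}
The colors of $x$ and $y$ cannot both lie in the common list of $p_7,p_8$. The same holds for $p_9,p_{10}$, for $p_{11},p_{12}$, and for $p_{13},p_{14}$. This excludes eight of the nine possibilities, and forces $x$ and $y$ to have colors $1$ and $4$. So $p_{21}$ has color $7$ and $r_n$ has color $8$.

Suppose that $r_i$ has color $8$, where $i\ge1$. The colors left for $u_i$ and $v_i$ are $\{7,\mu_i\}$ and $\{7,\nu_i\}$ in some order. If $a_i$ had color $7$, no color would remain for $b_i$. So $a_i$ has color $\mu_i$, one of $u_i,v_i$ has color $7$, $b_i$ has color $\nu_i$, and the other of $u_i,v_i$ also has color $7$. Thus $r_{i-1}$ has color $8$.

It follows that $p_1,\ldots,p_{10}$ have colors $8,7,8,7,8,2,5,2,6,2$. Similarly, $p_{21},p_{20},\ldots,p_{11}$ have colors $7,8,7,8,7,8,3,5,3,6,3$. This coloring is proper.
\end{proof}

\subsection{Products with Subdivided Stars}

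Lemma~\ref{lem:rigid} lets one leg of a subdivided star rule out many colorings at the center. To compare the number of legs needed with $P_\ell(M_n,4)$, we use the following estimate.

\begin{lem}\label{lem:growth}
$P_\ell(M_n,4)\ge\big(32\,(3/2)^{1/4}\big)^n>35.4^n$.
\end{lem}

\begin{proof}
Let $L$ be a $4$-assignment. Color $x,r_0,u_1,a_1,b_1,v_1,r_1,\ldots,r_n$ in this order, choosing each color $f(z)$ uniformly among the colors of $L(z)$ not used on earlier neighbors. Every outcome extends greedily to $y,p_{21},p_{20},\ldots,p_2$.

The number of outcomes is the expected value of the product of the numbers of choices. Each vertex of a unit has at least two choices. Let $E_i$ be the event that some vertex of the $i$th unit has at least three. By Jensen's inequality,
$$P(M_n,L)\ge32^n(3/2)^{\sum_i\Pr(E_i)}.$$
So it suffices to prove $\Pr(E_i)\ge1/4$. The event $E_i$ occurs if the two earlier neighbors of some vertex $z$ of the unit have the same color, or if one of them has a color outside $L(z)$. Let $A=L(x)$, and use the first of the following cases that applies.

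(1) $L(u_i)\ne A$ or $L(a_i)\ne A$. Then $f(x)$ lies outside that list with probability at least $1/4$.

(2) There is a color $\gamma\in A-L(b_i)$. With probability $3/4$ we have $f(x)\ne\gamma$. In that event, either $f(u_i)=\gamma$ or $\gamma$ is one of two choices for $a_i$. So $\Pr(E_i)\ge3/8$.

(3) There is a color $\gamma\in A-L(v_i)$. With probability at least $1/2$ we have $f(u_i)\ne\gamma$. In that event, either $f(a_i)=\gamma$ or $\gamma$ is one of two choices for $b_i$. So $\Pr(E_i)\ge1/4$.

(4) All of $u_i,a_i,b_i,v_i$ have list $A$. Then $f(b_i)\ne f(x)$ with probability $1/2$, and given this, $f(v_i)=f(x)$ with probability $1/2$. In that event $r_i$ has at least three choices.
\end{proof}

Let $S_s$ be the tree obtained from $K_{1,s}$ by subdividing every edge once. If $s<P_\ell(M,k)$, then partitioning $S_s$ by distance from the center shows that it is $(M,1)$-Cartesian accommodating.

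\begin{thm}\label{thm:sharp}
Let $n\ge3000$. There is an $s<P_\ell(M_n,4)$ with $\chi_\ell(M_n\square S_s)=5$. Moreover, for every $\rho\ge1$ there is an $(M_n,\rho)$-Cartesian accommodating graph $H$ with $\chi_\ell(M_n\square H)=4+\rho$.
\end{thm}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:BJ}. Consider the proper colorings of $M_n$ with colors $9,10,11,12$. Call two of them \emph{equivalent} if one is obtained from the other by exchanging the colors of $u_i$ and $v_i$ for some set of indices $i$. Let $s$ be the number of equivalence classes.

Given distinct colors on $x$ and $r_{i-1}$, there are $16$ ways to color $u_i,a_i,b_i,v_i$. In exactly $4$ of them $v_i$ has the color of $x$. So the $i$th unit has $12\cdot2+4\cdot3=36$ colorings, ignoring the edge $r_np_{21}$. Two of these differ only by exchanging the colors of $u_i$ and $v_i$: give $a_i$ and $r_i$ the color of $r_{i-1}$, give $b_i$ the color of $x$, and use both other colors on $u_i,v_i$. There are $23$ vertices outside the units, so Lemma~\ref{lem:growth} gives
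$$s\le4^{23}\cdot35^n<35.4^n<P_\ell(M_n,4).$$

We now define a bad $4$-assignment for $M_n\square S_s$. The copy at the center gets the constant list $\{9,10,11,12\}$. Match the legs with the equivalence classes, and consider the leg for the class of a coloring $f$. Let $I=\{i:f(u_i)\ne f(v_i)\}$. Put $(\mu_i,\nu_i)=(f(u_i),f(v_i))$ for $i\in I$, and $(\mu_i,\nu_i)=(13,14)$ otherwise. Let $L$ be the rigid assignment with $\nu_i\in L(u_i)$ and $\mu_i\in L(v_i)$ for all $i$, and let $g$ be its unique coloring. Since $f$ is proper, $f(z)\notin L(z)$ for all $z$. Give the middle copy of the leg the lists $\Lambda(z)=L(z)\cup\{f(z)\}$, and give the leaf copy the lists $\{15,16,17,g(z)\}$.

Suppose that the center copy receives a coloring $f'$ equivalent to $f$. Then the lists $\Lambda(z)-\{f'(z)\}$ form a rigid assignment for the same colors $\mu_i,\nu_i$. By Lemma~\ref{lem:rigid}, the middle copy receives $g$. The leaf copy is left with the constant list $\{15,16,17\}$ and cannot be colored. So the assignment is bad.

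For $\rho\ge2$, take $\rho-1$ pairwise nonadjacent new vertices. Give their copies of $M_n$ pairwise disjoint constant lists of $\rho+3$ new colors. For each way of properly coloring all these copies, add a copy of $S_s$ and join it completely to the new vertices. On the corresponding $M_n\square S_s$, use the bad assignment above, adding to each list the $\rho-1$ colors that this coloring puts on the neighbors of that vertex. This is a bad $(\rho+3)$-assignment. The resulting graph $H$ is $(M_n,\rho)$-Cartesian accommodating: let $I_1,I_2,I_3,I_4$ consist of the new vertices, the centers, the middle vertices, and the leaves.
\end{proof}

In $M_n$, the set $Y=\{p_2\}$ has $e^*(Y)=3=(4-2)|Y|+1$. So Theorem~\ref{thm:main}(i) becomes false if the local edge condition is relaxed by one edge.

\appendix
\section{Appendix}

We prove Proposition~\ref{pro:strong}. The units can be colored greedily in their defining order. We first check that they can also be colored in the opposite direction.

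\begin{lem}\label{lem:back}
Let $L$ be a $3$-assignment for $M_n$ and let $i\ge1$. If $x$ and $r_i$ are colored and $r_{i-1}$ is not, then the coloring extends to $u_i,a_i,b_i,v_i$.
\end{lem}

\begin{proof}
Each of $u_i,a_i,v_i$ has at least two available colors. If $u_i$ and $v_i$ have one in common, use it on both, and then color $a_i$ and $b_i$. Otherwise one of $u_i,v_i$ has an available color outside $L(b_i)$. Use it, and then color $a_i$, the other of $u_i,v_i$, and $b_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:strong}]
In a proper $3$-coloring, $x$ and $y$ would have the same color, since both are adjacent to $p_7$ and $p_8$. Then $p_{21}$ and all the $r_i$ would have the color of $p_1$, contradicting $r_np_{21}\in E(M_n)$. So $\chi(M_n)\ge4$, and it remains to show that a bad $3$-assignment $L$ must be constant.

\medskip
\noindent\emph{Case 1: $L(x)\cap L(y)\ne\emptyset$.}
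Suppose that $x$ and $y$ are colored so that each $p_i$ has a set $L'(p_i)$ of at least two available colors. A color on $p_1$ extends greedily along the path, and independently through the units. Since $L$ is bad, all these extensions give one and the same color to $p_{21}$ and $r_n$.

If $p_i$ could receive two colors in such extensions, then $p_{i+1}$ could receive any color of $L'(p_{i+1})$, and so on up to $p_{21}$. So the color of $p_1$ determines that of every $p_i$. Each $\gamma\in L'(p_i)$ occurs for some color of $p_1$, as we see by coloring backwards. Hence $|L'(p_{i+1})-\{\gamma\}|=1$ for every $\gamma\in L'(p_i)$. Thus all the $L'(p_i)$ are the same $2$-set.

Giving $x$ and $y$ a common color now shows that all the $p_i$ have the same list $A$. If $x$ or $y$ had a color outside $A$, recoloring it with that color would leave at least two colors at each $p_i$ and three at $p_1$ or $p_2$. So $L(x)=L(y)=A$.

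For distinct $\alpha,\beta\in A$, color $x,y$ with $\alpha$ and $r_0$ with $\beta$. Consider all extensions $f$ to the units, ignoring the edge $r_np_{21}$. Call a vertex \emph{determined} if its color does not depend on $f$. We have seen that $r_n$ is determined. If $r_{i-1}$ were not determined, Lemma~\ref{lem:back} would allow every color of $L(r_i)-\{\alpha\}$ on $r_i$. So every $r_i$ is determined.

Assume inductively that all lists in the first $i-1$ units equal $A$, so that $f(r_{i-1})=\beta$. Since $r_i$ is determined, $L(r_i)=\{\alpha,f(v_i),f(r_i)\}$, and so $v_i$ is determined. Then $L(v_i)=\{f(a_i),f(b_i),f(v_i)\}$, so the set $\{f(a_i),f(b_i)\}$ does not depend on $f$. Hence $b_i$ has only one choice once $u_i$ and $a_i$ are colored, and $L(b_i)=\{f(u_i),f(a_i),f(b_i)\}$. Thus $u_i$ is determined, and $L(u_i)=\{\alpha,\beta,f(u_i)\}$.

Varying $\alpha$ and $\beta$ gives $L(r_i)=L(u_i)=A$, and shows that $f(u_i)$ takes every value in $A$. So $L(b_i)=A$. Next, $L(v_i)\supseteq A-\{f(u_i)\}$ gives $L(v_i)=A$. Finally, each color of $L(a_i)-\{\alpha,f(u_i)\}$ is a possible value of $f(a_i)$, and so lies in $L(b_i)$. Hence $L(a_i)=A$. By induction, $L$ is constant.

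\medskip
\noindent\emph{Case 2: $L(x)\cap L(y)=\emptyset$.}
We derive a contradiction by refining the count of color pairs used in~\cite{KM}. Let $L(x)=\{1,2,3\}$ and $L(y)=\{4,5,6\}$, and call the nine elements of $L(x)\times L(y)$ \emph{pairs}. A list \emph{contains} a pair if it contains both of its colors. Each list contains at most two pairs.

For each pair $\pi$, color $x,y$ according to $\pi$ and then color $p_{21}$. Color the units backwards, from $r_n$ to $u_1$, using Lemma~\ref{lem:back}. Put $p_0=u_1$. Let $L_\pi$ give each of $p_0$ and $p_{21}$ its one chosen color, and give each other $p_i$ its list minus the colors on its neighbors in $\{x,y\}$. These lists are nonempty, and the path $p_0\cdots p_{21}$ is not $L_\pi$-colorable. Fix a minimal subpath that is not $L_\pi$-colorable, and call it the \emph{chain} of $\pi$.

Deleting an edge of the chain leaves two colorable paths. All their colorings must put one and the same color on both ends of that edge; call it the \emph{label} of the edge. It follows that $L_\pi(z)$ is the set of labels at $z$, for each vertex $z$ of the chain. This set has one element if $z$ is an end, and two otherwise. Write $c_i=p_{i+6}$ for $1\le i\le8$. Each end of the chain of $\pi$ is then $p_0$, $p_{21}$, or some $c_i$ whose list contains $\pi$.

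Suppose that the chain of $(\alpha,\beta)$ ends at $p_0$. Then it passes through $p_1,\ldots,p_6$. For a color $\gamma$, count the lists among $L(p_1),L(p_3),L(p_5)$ containing $\gamma$, and subtract the corresponding count for $L(p_2),L(p_4),L(p_6)$. The labels of the five inner edges cancel. So the result is at least $2$ for $\gamma=\alpha$, at most $-2$ for $\gamma=\beta$, and between $-1$ and $1$ otherwise. Thus $L$ determines $(\alpha,\beta)$, and at most one chain ends at $p_0$. The same argument on $p_{15},\ldots,p_{20}$ applies to $p_{21}$.

The nine chains have $18$ ends, and there is room for at most $1+1+8\cdot2=18$. We conclude:
\begin{itemize}
\item exactly one chain ends at each of $p_0$ and $p_{21}$;
\item each $L(c_i)$ contains exactly two pairs, and the chains ending at $c_i$ are precisely the chains of these pairs.
\end{itemize}
For $0\le i\le8$, let $e_i=p_{i+6}p_{i+7}$, so that $c_i$ lies between $e_{i-1}$ and $e_i$. Call $e_i$ \emph{simple} if it lies on exactly one chain. The edges $e_0$ and $e_8$ are simple.

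\medskip
\noindent\emph{Claim.} Let $1\le i\le8$. Suppose that $e_{i-1}$ is simple, that it has label $\gamma$ on the chain of $\tau$, and that this chain does not end at $c_i$. Then for some $t\in\{1,3\}$ with $i+t\le8$, the edge $e_{i+t}$ is simple and has label $\gamma$ on the chain of $\tau$. Moreover, each of $L(c_i),\ldots,L(c_{i+t})$ contains $\gamma$ or $\gamma^*$, where $\gamma^*$ is the color of $\tau$ in whichever of $L(x),L(y)$ does not contain $\gamma$.

\medskip
The Claim is symmetric in $x$ and $y$, so assume that $L(c_i)=\{1,2,4\}$. For $h=i$ we then have:
\begin{quote}
$(*)$ The chains through $e_h$ are those of $\tau$, $(1,4)$, and $(2,4)$, and the last two have labels $2$ and $1$ there.
\end{quote}
Whenever $(*)$ holds, $h<8$ and $L(c_{h+1})=\{1,2,\delta\}$ with $\delta\in\{4,5,6\}$. We show that if $\delta\ne4$, then the chains of $(1,\delta)$ and $(2,\delta)$ both consist of the single edge $e_{h+1}$.

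Indeed, the chains of $(1,4)$ and $(2,4)$ continue through $e_{h+1}$ with label $\delta$. So $h+1<8$ and $\delta\in L(c_{h+2})$. One of $(1,\delta),(2,\delta)$ differs from $\tau$, say $(1,\delta)$. Its chain avoids $e_h$, so it uses $e_{h+1}$ with label $2$. Then $L(c_{h+2})$ contains $(2,\delta)$, whose chain is therefore the edge $e_{h+1}$ with label $1$. So $L(c_{h+2})=\{1,2,\delta\}$, as required.

Apply this with $h=i$. If $\delta=4$, then $L(c_{i+1})=L(c_i)$ and the Claim holds with $t=1$. Otherwise we may assume that $L(c_{i+1})=L(c_{i+2})=\{1,2,5\}$, and then $(*)$ holds for $h=i+2$. The chain of $\tau$ passes through $c_i$ and $c_{i+1}$, so $\tau$ has exactly one color in each of their lists. Thus $\tau$ is $(1,6)$ or $(2,6)$, say $(1,6)$.

The third color of $L(c_{i+3})\supseteq\{1,2\}$ is not $5$, since the chain of $(1,5)$ already has two ends. It is not $6$, since the chain of $\tau$ is not a single edge. So $L(c_{i+3})=\{1,2,4\}$, and $e_{i+3}$ is simple. The labels of $\tau$ on $e_{i-1},\ldots,e_{i+3}$ are $4,2,5,2,4$, and all four lists contain $\gamma^*=1$. This proves the Claim.

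\medskip
Let $\pi$ be the pair whose chain ends at $p_0$, and apply the Claim repeatedly, starting at $e_0$. The other end of this chain is either $p_{21}$ or some $c_i$ with $i$ odd and $e_{i-1}$ simple.

Suppose that it is $c_i$. Let $\tau$ be the other pair in $L(c_i)$. Then $e_i$ is simple, and its label $\gamma$ is the color of $L(c_i)$ outside $\tau$. Apply the Claim repeatedly, starting at $e_i$. We visit only edges of odd index, so we never reach $e_8$. Hence the chain of $\tau$ ends at some $c_j$ with $j>i$ and last label $\gamma$. Then $L(c_j)=L(c_i)$ contains $\pi$, giving the chain of $\pi$ a third end. This is impossible.

So the chain of $\pi$ runs from $p_0$ to $p_{21}$, and every other pair is contained in exactly two of the lists $L(c_i)$. By symmetry, assume that $\pi=(1,4)$ and that its label on $e_0$ is $5$. Every $L(c_i)$ meets $\{1,4\}$, and by the Claim it also meets $\{1,5\}$. So the two lists containing $(2,6)$ equal $\{1,2,6\}$, and the two lists containing $(3,6)$ equal $\{1,3,6\}$. Now four lists contain $(1,6)$, a contradiction.
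\end{proof}

\end{document}
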